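\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\Rz}{\R_{\bfz}}
\newcommand{\RCF}{\mathbf{RCF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A Classification of the Degree Spectra\\ of Real Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

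\begin{abstract}
Miller and Ocasio Gonz\'alez showed that every noncomputable c.e.\ set computes a real closed field of computable real numbers with no computable copy. We determine exactly which degrees have this property. It fails for some nonzero $\Delta^0_2$ degrees, and their theorem cannot be made uniform: there are two nonzero c.e.\ degrees such that every real closed field presentable in both has a computable copy. We then describe all spectra of archimedean real closed fields, and all spectra of real closed fields in general. The preimage of any spectrum under the jump is the spectrum of a real closed field. The non-low$_n$ degrees form such a spectrum if and only if $n\geq1$, and they never form the spectrum of an archimedean one.
\end{abstract}

\section{Introduction}

The spectrum $\Spec(\A)$ of a countable structure $\A$ collects the Turing degrees of the copies of $\A$ with domain $\omega$. Unless $\A$ is trivial, it is also the set of degrees that compute a copy \cite{K86}. Graphs realize the spectra of all nontrivial structures \cite{HKSS02}. For a narrower class, a standard test is whether it realizes the spectrum of Slaman and Wehner \cite{S98,W98}, which consists of all nonzero degrees. Crittenden and Harrison-Trainor \cite{CHT26} recently showed that torsion-free abelian groups pass this test. For linear orders the question is open, but it has been approached in three steps. Jockusch and Soare \cite{JS91} showed that each nonzero c.e.\ degree computes a linear order with no computable copy. Downey and Seetapun extended this to each nonzero $\Delta^0_2$ degree, and Miller \cite{M01} found one order that serves for all these degrees at once.

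Miller and Ocasio Gonz\'alez took the first of these steps for real closed fields. Let $\Rz$ be the field of computable real numbers. By \cite[Theorem 5.2]{MO19}, each nonzero c.e.\ degree lies in the spectrum of a real closed subfield of $\Rz$ with no computable copy. By \cite[Corollary 4.4]{MO19}, so does each nonlow $\Delta^0_2$ degree. They asked whether the other two steps can be taken, and whether real closed fields realize all spectra. They also conjectured that real closed fields, and particularly the archimedean ones, cannot realize spectra such as the non-low$_n$ degrees. We answer the three questions negatively, and we show that the conjecture about non-low$_n$ degrees holds for archimedean fields and fails in general.

Section \ref{sec:types} gives the criterion on which everything rests. A set $X$ computes a copy of a real closed field exactly when $X'$ can supply $X$-indices for the types of a generating sequence. In Section \ref{sec:arch} we use this to describe the spectra of archimedean real closed fields, and to show that such a spectrum is meager unless it contains $\bfz$.

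In Section \ref{sec:tame} we turn to subfields of $\Rz$. Theorem \ref{thm:main} extends \cite[Theorem 5.2]{MO19} to its full range. A degree $\bfd$ computes a real closed subfield of $\Rz$ with no computable copy if and only if either $\bfd\not\leq\bfz'$, or $\bfd$ computes a sequence of functions whose computable members are not all dominated by one computable function. The remaining degrees we call \emph{tame}. Every $1$-generic $\Delta^0_2$ degree is tame, and every tame degree is low and bounds no nonzero c.e.\ degree. Neither implication reverses, even for nonzero degrees. Theorem \ref{thm:pair} shows that no real closed field at all has every nonzero c.e.\ degree in its spectrum while omitting $\bfz$.

Section \ref{sec:nonarch} treats arbitrary real closed fields. Ocasio Gonz\'alez \cite{O14} showed that the jump preimage of the spectrum of a linear order is the spectrum of such a field; see also \cite[Theorem 6.1]{MO19}. Using Ax's theorem on the exponential function, we replace the linear order by an arbitrary graph whose vertices are labelled by sets. Theorem \ref{thm:all} shows that this produces all spectra of real closed fields.

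\section{Computable Types}
\label{sec:types}

We say that $X$ \emph{presents} a structure if $X$ computes a copy of it. Sets are identified with their characteristic functions, and an \emph{$X$-index} for $Z$ is an $e$ with $\Phi^X_e=Z$. A computation that converges by stage $s$ has its input, output and oracle queries below $s$. The \emph{columns} of $h:\omega^2\to\omega$ are the functions $h_j(y)=h(j,y)$. We write $f=^*g$ if $f$ and $g$ differ at only finitely many places, and $g$ \emph{dominates} $f$ if $f(y)\leq g(y)$ for almost all $y$.

The theory $\RCF$ is decidable and has effective quantifier elimination. It has definable Skolem functions, and an element definable over a subfield is algebraic over it (see \cite{vdD98}). The type $\tp(\vec a)$ of a tuple is a set of formulas, coded as a subset of $\omega$ from which the length of $\vec a$ can be read. It can be computed uniformly from the signs of the integer polynomials at $\vec a$. Finally, if $X$ presents an ordered field, then $X$ presents its real closure \cite{M70}.

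The next theorem is a strong jump inversion theorem, of the kind studied by Calvert et al.\ \cite{CFH18} and by Maia \cite{Ma26}. As in those papers, elements created by a wrong guess are absorbed into the correct part of the structure, and Maia's general theorem also starts from a limit approximation to indices of types. For archimedean fields there are related criteria in \cite[Theorem 4.1]{MO19} and \cite{KK20}. Skolem functions allow a short direct proof.

\begin{thm}
\label{thm:criterion}
A set $X$ presents a countable real closed field $F$ if and only if there are $a_0,a_1,\ldots\in F$ and a function $g\leq_T X'$ such that $F$ is algebraic over $\Q(a_0,a_1,\ldots)$ and each $g(n)$ is an $X$-index for $\tp(a_0,\ldots,a_{n-1})$.
\end{thm}

\begin{proof}
Given an $X$-computable copy, let the $a_n$ enumerate its domain. For the converse, write $g(n)=\lim_t g(n,t)$ with an $X$-computable approximation in which $g(0,t)=g(0)$. Say that $e$ \emph{accepts} a formula if $\Phi^X_e$ outputs $1$ on it. We build a complete type in variables $y_0,y_1,\ldots$.

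A \emph{state} consists of a formula $\theta$, distinct variables $z_0,\ldots,z_{m-1}$ among the $y_i$, and indices $e_0=g(0),e_1,\ldots,e_m$, such that $e_n$ accepts $\theta^{(n)}$ for every $n\leq m$. Here $\theta^{(n)}$ is obtained from $\theta$ by existentially quantifying all free variables other than $z_0,\ldots,z_{n-1}$, and renaming those as the variables of an $n$-type. The set of states is $X$-c.e. The case $n=0$ shows that the formula of a state is consistent with $\RCF$. We begin with the formula $0=0$ and $m=0$.

At stage $s$, let $\vec w$ list the variables outside $\vec z$ that are free in $\theta$ or lie among $y_0,\ldots,y_s$. Find a formula $\theta^*(\vec z,\vec w)$ such that $\RCF$ proves
$$\theta^*\to\theta\qquad\text{and}\qquad(\exists\vec w)\,\theta\to(\exists!\vec w)\,\theta^*.$$
Let $z_m$ be a variable outside $\vec z$ and $\vec w$, and let $\psi$ be the first formula not yet decided. For $t=s,s+1,\ldots$, try the following two moves in order, and end the stage when one succeeds.
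\begin{enumerate}
\item[(i)] If $g(n,t)\neq e_n$ for some $n\leq m$, take the least such $n$. Keep $\theta$, and discard $z_{n-1},\ldots,z_{m-1}$ and $e_n,\ldots,e_m$.
\item[(ii)] If, for $\chi=\psi$ or $\chi=\neg\psi$, we can verify in $t$ steps that $\theta^*\wedge\chi$, with $z_0,\ldots,z_m$ and $e_0,\ldots,e_m,g(m+1,t)$, is a state, then move to that state. This decides $\psi$.
\end{enumerate}

Every stage ends. If some $e_n\neq g(n)$, then (i) eventually applies. Otherwise $\theta$, and hence $\theta^*$, is satisfied in $F$ by an assignment sending each $z_i$ with $i<m$ to $a_i$. Extend this assignment by sending $z_m$ to $a_m$ and the remaining variables anywhere. It satisfies $\psi$ or $\neg\psi$, and then (ii) is available for all large $t$.

Suppose that from some stage on we have $m\geq n$, the variables $z_0,\ldots,z_{n-1}$ are fixed, and $e_k=g(k)$ for $k\leq n$. Once the approximations to $g(0),\ldots,g(n+1)$ have settled, an incorrect $e_{n+1}$ is discarded at once, and a correct one is never discarded. Moreover, a stage that begins with $m=n$ supplies a correct one. By induction, every $z_n$ and $e_n$ reaches a final value, and that of $e_n$ is $g(n)$.

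Thus (ii) is used infinitely often, and the formulas $\theta$ generate an $X$-decidable complete type. In this type $(z_0,\ldots,z_{n-1})$ has the type of $(a_0,\ldots,a_{n-1})$. At the stage $s$ when $z_n$ takes its final value, we made $y_0,\ldots,y_s$ definable over the final $z_0,\ldots,z_{n-1}$. These stages are unbounded. Hence the type describes an $X$-computable ordered field $\Q(y_0,y_1,\ldots)$ that is algebraic over $\Q(z_0,z_1,\ldots)\cong\Q(a_0,a_1,\ldots)$. Its real closure is a copy of $F$.
\end{proof}

\begin{cor}
\label{cor:low}
Suppose that a low set presents the real closed field $F$, and that for some computable $p:\omega^2\to\omega$, each type realized in $F$ is a finite variant of a column of $p$. Then $F$ has a computable copy.
\end{cor}

\begin{proof}
Let $a_0,a_1,\ldots$ enumerate the low copy. Whether a given finite variant of a column equals $\tp(a_0,\ldots,a_{n-1})$ is a $\Pi^0_1$ question relative to that copy. So $\emptyset'$ finds computable indices for these types, and Theorem \ref{thm:criterion} applies with $X=\emptyset$.
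\end{proof}

To put sets into fields we use an effective form of von Neumann's algebraically independent set of real numbers \cite{vN28}. The standard part of a finite element $x$ of an ordered field is denoted $\st(x)\in\R$.

\begin{lemma}
\label{lemma:cantor}
There is a computable injection $\rho:2^\omega\to\R$ whose image $V$ is algebraically independent over $\Q$. In an $X$-computable real closed field, the set of finite $x$ with $\st(x)\in V$ is $\Pi^0_1(X)$, and from such an $x$ we can find an $X$-index for $\rho^{-1}(\st(x))$.
\end{lemma}

\begin{proof}
We choose nondegenerate closed rational intervals $I_\sigma$ of length at most $2^{-|\sigma|}$, for $\sigma\in2^{<\omega}$, with $I_{\sigma0}$ and $I_{\sigma1}$ disjoint and contained in $I_\sigma$. At level $n$ we require that none of the first $n$ nonzero integer polynomials vanish anywhere on a product of distinct intervals of that level. This is possible because zero sets are nowhere dense, and the intervals can be found by a search. Let $\rho(Z)$ be the point in $\bigcap_n I_{Z\res n}$.

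Now $x$ is finite with $\st(x)\in V$ if and only if, for every $n$, $x$ lies within $2^{-n}$ of an interval of level $n$. In that case, rational approximations to $\st(x)$ reveal which interval of level $n$ contains it.
\end{proof}

\section{Archimedean Real Closed Fields}
\label{sec:arch}

\begin{defn}
Let $\calS\subseteq2^\omega$ be countable and nonempty. We say that $X$ \emph{lists $\calS$ in the limit} if $X'$ computes a sequence of $X$-indices of sets, and the sets so indexed are exactly the members of $\calS$. We write $L(\calS)$ for the set of degrees of such $X$, and $R(\calS)$ for the real closure of $\Q(\rho(Z):Z\in\calS)$ within $\R$.
\end{defn}

\begin{thm}
\label{thm:arch}
The spectra of archimedean real closed fields are exactly the sets $L(\calS)$. More precisely, $\Spec(R(\calS))=L(\calS)$. If $F$ is archimedean and $T(F)$ is the family of types of finite tuples from $F$, then $\Spec(F)=L(T(F))$.
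\end{thm}

\begin{proof}
Suppose that $X$ lists $\calS$ in the limit as $Z_0,Z_1,\ldots$. Then $X'$ decides which of $Z_0,\ldots,Z_{n-1}$ are equal. With this finite information, $X$ computes the sign of any integer polynomial at $(\rho(Z_0),\ldots,\rho(Z_{n-1}))$. Indeed, algebraic independence tells us whether the value is $0$, and otherwise we approximate it. So $X$ presents $R(\calS)$, by Theorem \ref{thm:criterion}. Conversely, algebraic independence gives $R(\calS)\cap V=\rho(\calS)$. By Lemma \ref{lemma:cantor}, any $X$ presenting $R(\calS)$ lists $\calS$ in the limit.

A presentation of $F$ clearly lists $T(F)$. Suppose that $X$ lists $T(F)$ in the limit. The $1$-types on the list give an enumeration $a_0,a_1,\ldots$ of $F$. Given $n$, use $X'$ to find an $n$-type on the list whose $i$-th coordinate has the type of $a_i$ for each $i<n$. An element of an archimedean field is determined by its type, so we have found $\tp(a_0,\ldots,a_{n-1})$. Theorem \ref{thm:criterion} applies again.
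\end{proof}

\begin{thm}
\label{thm:meager}
If the sets presenting an archimedean real closed field $F$ form a nonmeager class, then $F$ has a computable copy.
\end{thm}

\begin{proof}
For a functional $\Phi$, let $B_\Phi$ be the Borel class of those $X$ for which $\Phi^X$ is total on $\omega^2$ and its columns are exactly the members of $T(F)$. Every $X$ presenting $F$ lies in some $B_\Phi$. So we may fix $\Phi$ and a string $\sigma$ such that $B_\Phi$ is comeager above $\sigma$.

Call a pair $(j,\tau)$ with $\tau\supseteq\sigma$ \emph{steady} if no two extensions of $\tau$ give different values to $\Phi(j,y)$ for any $y$. This is a $\Pi^0_1$ condition. For a steady pair, searching the extensions of $\tau$ for convergent computations yields a computable function. It is the $j$-th column of $\Phi^X$ for every $X\in B_\Phi$ extending $\tau$, so it belongs to $T(F)$.

Conversely, let $Z\in T(F)$. By the Baire category theorem, there are $j$ and $\tau\supseteq\sigma$ such that $Z$ is the $j$-th column of $\Phi^X$ for a class of $X$ that is dense above $\tau$. Then $(j,\tau)$ is steady and yields $Z$. Thus $\emptyset$ lists $T(F)$ in the limit, and Theorem \ref{thm:arch} gives a computable copy.
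\end{proof}

\section{Fields of Computable Real Numbers}
\label{sec:tame}

\begin{defn}
A set $X$ is \emph{tame} if for every $X$-computable $h:\omega^2\to\omega$ there is a computable $p:\omega^2\to\omega$ such that $p_j=^*h_j$ whenever $h_j$ is computable.
\end{defn}

Tameness is closed downwards under $\leq_T$, so it is a property of degrees. A tame set is low. To see this, let $h(j,y)$ be $1$ if $\Phi^X_j(j)$ converges by stage $y$, and $0$ otherwise. Every column is eventually constant, so $X'(j)=\lim_y p(j,y)$.

\begin{thm}
\label{thm:main}
For every set $X$, the following are equivalent.
\begin{enumerate}
\item Every real closed subfield of $\Rz$ presented by $X$ has a computable copy.
\item Every real closed field presented by $X$, and realizing only computable types, has a computable copy.
\item $X$ is tame.
\item $X\leq_T\emptyset'$, and for every $X$-computable $h:\omega^2\to\omega$, a single computable function dominates all the computable columns of $h$.
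\end{enumerate}
\end{thm}

\begin{proof}
For $(3)\Rightarrow(2)$, let the columns of $h$ be the types of the tuples in an $X$-computable copy, and apply Corollary \ref{cor:low}. For $(2)\Rightarrow(1)$, note that an algebraically independent tuple of computable reals has a computable type. Every tuple from $\Rz$ is definable over such a tuple, so it too has a computable type.

Next we prove $(4)\Rightarrow(3)$. Let $h\leq_T X$, and fix a computable approximation $h=\lim_s h^s$. Let $u(j,y)$ be the least $s\geq y$ such that $h^s(j,x)=h(j,x)$ for all $x<y$. Then $u\leq_T X$, and $u_j$ is computable whenever $h_j$ is. Choose a computable $b$ dominating the computable columns of $u$, with $b(y)\geq y$. To compute $p(j,x)$, find a $y>x$ such that $h^s(j,x)$ is constant for $y\leq s\leq b(y)$, and output that constant. Such a $y$ exists because the approximation converges. If $h_j$ is computable and $x$ is large, then $y\leq u(j,y)\leq b(y)$ for every $y>x$, so $p(j,x)=h(j,x)$.

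Finally, assume (1). If every member of $\calS$ is computable, then $R(\calS)\subseteq\Rz$. So Theorem \ref{thm:arch} gives the following.
\begin{quote}
$(*)$ If $X$ lists a family of computable sets in the limit, then so does $\emptyset$.
\end{quote}
Applied to the family of singletons $\{n\}$ with $n\in X\oplus\overline X$, this shows that $X\oplus\overline X$ is c.e.\ in $\emptyset'$. Hence $X\leq_T\emptyset'$.

Now let $h\leq_T X$. We cannot apply $(*)$ to the columns of $h$, as some may be noncomputable. Instead we copy a value from a column only after the part used earlier has been confirmed by a computable function. For $j,e,i\in\omega$, define $f=f_{j,e,i}$ by recursion. Set $f(y)=h_j(y)$ if both of the following hold, and $f(y)=0$ otherwise:
\begin{enumerate}
\item[(a)] $\varphi_i(y)$ converges by stage $h_j(y)$;
\item[(b)] whenever $x\leq y'<y$ and $f(y')\neq0$, the computation $\varphi_e(x)$ converges by stage $y$ with value $h_j(x)$.
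\end{enumerate}
When both hold, we have $f(y)>\varphi_i(y)$. These functions are uniformly $X$-computable. Each one is also computable. This is clear if its support is finite. If its support is infinite, then (b) forces $h_j=\varphi_e$, and $f\leq_T h_j$.

Applying $(*)$ to the graphs of these functions, we obtain $g\leq_T\emptyset'$ such that the $\varphi_{g(n)}$ are exactly the $f_{j,e,i}$. Write $g(n)=\lim_t g(n,t)$. Let $p(n,y)=\varphi_{g(n,t)}(y)$ for the least $t\geq y$ such that this computation converges by stage $t$. Then $p$ is total and computable, and $p_n=^*\varphi_{g(n)}$. So $b(y)=\max_{n\leq y}p(n,y)$ dominates every $f_{j,e,i}$.

Fix $i$ with $\varphi_i=b$, and let $c(y)$ be the first stage by which $\varphi_i(y)$ converges. We claim that $c$ dominates every computable column $h_j=\varphi_e$. If not, then (a) holds for infinitely many $y$. If $f_{j,e,i}$ had finite support, then (b) would hold for all large $y$, and the support would be infinite after all. So its support is infinite, and on that support it exceeds $b$. This contradiction proves (4).
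\end{proof}

We now locate the tame degrees. Part (1) of the next proposition recovers \cite[Theorem 5.2]{MO19}. Part (2) shows that the theorem of Downey and Seetapun has no analogue for subfields of $\Rz$. Its proof follows the argument that $1$-generic $\Delta^0_2$ oracles are useless for inductive inference (see \cite{SS91}). Part (3), which uses Spector's forcing for exact pairs, gives low degrees that Theorem \ref{thm:main} covers and \cite{MO19} does not.

\begin{prop}
\label{prop:examples}
\begin{enumerate}
\item No noncomputable c.e.\ set is tame.
\item Every $1$-generic set $G\leq_T\emptyset'$ is tame.
\item Some low degree is not tame and bounds no nonzero c.e.\ degree.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A$ be c.e.\ and noncomputable. For each $i$, at stage $t$, look for the least $y$ above all numbers previously chosen for $i$ such that $\varphi_i(y)$ has converged and $A_t\res y\neq A_{t-1}\res y$. If there is one, choose it and set $h(i,y)=t$. All other values of $h$ are $0$. Then $h\leq_T A$. Every column is computable, because the choices are made in increasing order. If $\varphi_i$ is total, then infinitely many $y$ are chosen for $i$. Otherwise, for large $y$, the string $A\res y$ would be settled when $\varphi_i(y)$ converges, and $A$ would be computable. So $\varphi_i$ does not dominate $h_i$, and condition (4) of Theorem \ref{thm:main} fails.

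(2) Let $h=\Phi^G$ and $G=\lim_s G_s$. Set $p(j,y)=\Phi^{G_s\res s}(j,y)$ for the least $s\geq y$ such that this converges by stage $s$. If $h_j$ is computable, then the strings that give some $\Phi(j,y)$ a value other than $h_j(y)$ form a c.e.\ set. No initial segment of $G$ lies in this set, so some $\tau\subset G$ has no extension in it. Since $\tau\subseteq G_s\res s$ for all large $s$, we have $p_j=^*h_j$.

(3) Take $A$ low in (1), and keep the function $h$. We use $\emptyset'$ to build $Y:\omega^2\to\omega$ with $Y_j=^*h_j$ for all $j$. Such a $Y$ is not tame. A condition specifies finitely many entire columns, each a finite variant of the corresponding column of $h$, and finitely many further values. Compatibility of a finite function with a fixed condition is decidable, and it is $A$-decidable uniformly in the condition.

At step $n=\la i,e\ra$ we do three things, using $A'\equiv_T\emptyset'$. If some compatible finite function makes $\Phi_n(n)$ converge, we add it to the condition. Then, if two compatible finite functions give different values to some $\Phi_i(x)$, we add one whose value differs from $W_e(x)$. Finally we complete column $n$ with values from $h$. The first action makes $Y$ low. If $\Phi^Y_i=W_e$, then no splitting was available for the second action, so a search through compatible finite functions computes $W_e$.
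\end{proof}

The two remaining constructions use the restraints of the Lachlan--Yates minimal pair method, in the usual tree form (see \cite{So87}). Suppose that a computable construction supplies numbers $\ell(e,s)$ at the start of each stage $s$. Define $\delta_s\in2^s$ recursively. Put $\delta_s(e)=0$ if $\ell(e,s)>\ell(e,t)$ for all $t<s$ such that $\delta_t$ extends $(\delta_s\res e)0$, and put $\delta_s(e)=1$ otherwise. One string is \emph{left} of another if they are incomparable and it has $0$ where they first differ. For $n\leq s$, let $R(n,s)$ be the greatest $t<s$ with $\delta_t$ left of $\delta_s\res n$, or $0$ if there is none.

\begin{lemma}
\label{lemma:tree}
For each $n$, $\liminf_s R(n,s)$ is finite. If $\lim_s\ell(e,s)=\infty$, then there is a computable sequence $s_0<s_1<\cdots$ such that $\ell(e,s_k)$ is strictly increasing, and $R(n,s)\geq s_k$ whenever $s_k<s<s_{k+1}$ and $e<n\leq s$.
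\end{lemma}

\begin{proof}
Let $\alpha_n$ be the leftmost string of length $n$ extended by infinitely many $\delta_s$. Only finitely many $\delta_t$ are left of $\alpha_n$, so $R(n,s)$ is bounded on the stages with $\delta_s\supseteq\alpha_n$. If $\ell(e,s)\to\infty$, then $\alpha_{e+1}$ ends in $0$. Let the $s_k$ list the stages with $\delta_s\supseteq\alpha_{e+1}$ that come after every stage with $\delta_t$ left of $\alpha_{e+1}$. For $s_k<s<s_{k+1}$, the string $\delta_{s_k}$ is left of $\delta_s\res(e+1)$.
\end{proof}

Given Theorem \ref{thm:main}, one might still hope for a single field that serves every nonzero c.e.\ degree. There is none, even if nonarchimedean fields are allowed.

\begin{thm}
\label{thm:pair}
There are noncomputable low c.e.\ sets $A_0$ and $A_1$ such that every real closed field presented by both has a computable copy.
\end{thm}

\begin{proof}
List all pairs of functionals as $(\Gamma^0_e,\Gamma^1_e)$, where $\Gamma^d_e$ has oracle $A_d$ and the inputs code pairs $\la j,y\ra$. Let $\ell(e,s)$ be the greatest $\ell$ such that, at the start of stage $s$, both functionals converge on all inputs below $\ell$. Say that $m=\la e,j\ra$ \emph{splits} at stage $s$ if they then converge with different values on some input $\la j,y\ra$. Let $q(m,s)$ be the least $t\leq s$ such that $m$ splits at stage $t$ and neither set has since changed below $t$. If there is no such $t$, let $q(m,s)=0$.

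For $n=2i+d\leq s$ with $d<2$, the requirement $P_n$ needs attention at stage $s$ if $W_{i,s}\cap A_{d,s}=\emptyset$ and some $x\in W_{i,s}$ exceeds $2n$, $R(n,s)$, and every $q(m,s)$ with $m<n$. The least such $P_n$ acts, by putting the least such $x$ into $A_d$.

Each $P_n$ acts at most once. After $P_0,\ldots,P_m$ have finished acting, any split of $m$ is preserved forever. So either the final computations split $m$, or $m$ splits at only finitely many stages. In both cases $q(m,s)$ is eventually constant. With Lemma \ref{lemma:tree}, this shows that $A_d$ meets every infinite $W_i$. It is also coinfinite, so it is simple and hence noncomputable.

To see that $A_d$ is low, take the functional whose value at $\la j,y\ra$ is $1$ if $\Phi_j^{A_d}(j)$ converges by stage $y$, and $0$ otherwise. Let $e$ pair it with the constant $0$. Then the predicate ``$\la e,j\ra$ splits at stage $s$'' converges to $A_d'(j)$.

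Now suppose that both sets present $F$. Choose $e$ so that column $\la a,b\ra$ of $\Gamma^0_e$ is the type of the $a$-th tuple of the first copy, and column $\la a,b\ra$ of $\Gamma^1_e$ is the type of the $b$-th tuple of the second. Each type realized in $F$ is then a column on which the two functionals agree. Both are total, so Lemma \ref{lemma:tree} supplies stages $s_k$. Let $p(j,y)$ be the value of $\Gamma^0_e$ at $\la j,y\ra$ at the first $s_k$ with $\la j,y\ra<\ell(e,s_k)$.

Suppose that the functionals agree on column $j$. For all large $k$, the number $\la e,j\ra$ does not split at stage $s_k$, and $P_0,\ldots,P_e$ have finished acting. At most one number is enumerated at stage $s_k$, and all numbers enumerated strictly between $s_k$ and $s_{k+1}$ exceed $s_k$. So if $\la j,y\ra<\ell(e,s_k)$, one of the two computations on $\la j,y\ra$ survives to stage $s_{k+1}$, and their common value is unchanged there. It follows that $p(j,y)$ is the final value for all large $y$. Corollary \ref{cor:low} now applies.
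\end{proof}

Slaman and Solovay \cite{SS91} proved that the noncomputable oracles useless for inductive inference are exactly those of $1$-generic $\Delta^0_2$ degree. It is natural to expect the same description of tameness, but it is false.

\begin{prop}
\label{prop:nongeneric}
Some tame set is not computable from any $1$-generic $G\leq_T\emptyset'$.
\end{prop}

\begin{proof}
We build a tame set $X=\lim_s X_s$ that extends a partial computable function $\theta$ with no total computable extension. This suffices. Indeed, suppose that $X=\Phi^G$ with $G\leq_T\emptyset'$ $1$-generic. Then some $\tau\subset G$ has no extension on which $\Phi$ contradicts $\theta$. The procedure of Proposition \ref{prop:examples}(2) then gives a total computable function agreeing with $\theta$ at almost all points of its domain, and a finite variant of it extends $\theta$.

Start with $X_0=\theta_0=\emptyset$, and let $\ell(e,s)$ be the greatest $\ell$ such that $\Phi_e^{X_s}$ converges by stage $s$ on all inputs below $\ell$. Arrange strategies $S_i$ and $D_{e,j,m}$ in a priority list $Q_0,Q_1,\ldots$. Let $r(n,s)$ be the maximum of $n$ and the stages before $s$ at which a strategy of higher priority than $Q_n$ acted. At stage $s$, the first $Q_n$ with $n\leq s$ that can act does so, and all strategies of lower priority discard any stored data.

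If $Q_n=S_i$ has not yet finished, it considers the numbers $x$ in the $i$-th column of $\omega$ such that $x\geq r(n,s)$ and $\varphi_i(x)$ has converged.
\begin{itemize}
\item If one of them has $x>R(n,s)$ and $X_s(x)\neq\varphi_i(x)$, it defines $\theta(x)=X_s(x)$ and is finished forever.
\item Otherwise, if one of them has $X_s(x)=\varphi_i(x)$, it changes $X(x)$ for the least such $x$.
\end{itemize}
The strategy $Q_n=D_{e,j,m}$ has two actions.
\begin{itemize}
\item If it has nothing stored, it looks for strings $\tau_0,\tau_1$ of length at most $s$ that extend $X_s\res r(n,s)$, are compatible with $\theta_s$, and give different values to some $\Phi_e(j,y)$ by stage $s$. If it finds them, it stores $(\tau_0,\tau_1,y)$.
\item If it holds a triple that it has not used, and $\varphi_m(y)$ has converged, it overwrites the initial segment of $X_s$ with a string $\tau_d$ whose value differs from $\varphi_m(y)$.
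\end{itemize}
At stage $s$, the strategy $Q_n$ alters $X$ and $\theta$ only at positions $x$ with $r(n,s)\leq x<s$. In particular, stored strings stay compatible with $\theta$ until they are discarded. Hence $X_s$ always extends $\theta_s$.

Each strategy acts finitely often. Assume that those of higher priority have stopped. Then $D_{e,j,m}$ acts at most twice more, and every change made by $S_i$ is permanent. If $\varphi_i$ converges on only finitely many numbers of column $i$, then $S_i$ stops. Otherwise, unless $S_i$ finishes first, it eventually secures $X(x)\neq\varphi_i(x)$ permanently for some eligible $x>\liminf_s R(n,s)$, and then it finishes. So $X=\lim_s X_s$ exists, and no total $\varphi_i$ extends $\theta$.

Let $h=\Phi_e^X$ be total, and take the stages $s_k$ from Lemma \ref{lemma:tree}. Let $p(j,y)=\Phi_e^{X_{s_k}}(j,y)$ for the first $k$ with $\la j,y\ra<\ell(e,s_k)$. Suppose that $h_j=\varphi_m$. After the strategies of higher priority stop, $D_{e,j,m}$ never finds a triple, since using it would make $h_j\neq\varphi_m$. For large $k$, both $X_{s_k}\res s_k$ and $X_{s_{k+1}}\res s_{k+1}$ extend the final initial segment that this strategy must respect. Both are also compatible with $\theta_{s_{k+1}}$. For the first string, this holds because a value of $\theta$ defined at stage $s_k$ agrees with $X_{s_k}$, while values defined strictly between $s_k$ and $s_{k+1}$ are at arguments above $s_k$. So the two strings give the same value to each $\la j,y\ra<\ell(e,s_k)$. Therefore $p_j=^*h_j$, and $X$ is tame.
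\end{proof}

\section{Nonarchimedean Real Closed Fields}
\label{sec:nonarch}

Theorem \ref{thm:arch} shows that, for the purposes of spectra, an archimedean field amounts to a family of sets. A nonarchimedean field can also record an arbitrary graph on those sets.

\begin{defn}
A \emph{labelled graph} is a nonempty countable symmetric irreflexive graph $G$ with a function $\lambda:G\to2^\omega$. We write $L(G,\lambda)$ for the set of degrees of those $X$ such that $X'$ computes a copy of $G$, together with a function assigning to each vertex an $X$-index for its label.
\end{defn}

\begin{thm}
\label{thm:all}
The spectra of real closed fields are exactly the sets $L(G,\lambda)$.
\end{thm}

The main task is to build a field from a labelled graph. Each vertex will be represented by densely many levels of infinitesimals, and the relations between levels will be recorded by adjoining exponentials of selected monomials. To see that no unwanted exponentials appear, we use the following theorem. It plays a similar role in Zilber's construction of exponential fields \cite{Z05}.

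\begin{thm}[Ax {\cite[Theorem 3]{A71}}, for one derivation]
\label{thm:ax}
Let $K$ be a field of characteristic $0$ with a derivation $\partial$ whose field of constants is $C$. Let $y_1,\ldots,y_m,z_1,\ldots,z_m\in K^\times$, with $m\geq1$, satisfy $\partial z_l=z_l\,\partial y_l$. If the $y_l$ are $\Q$-linearly independent modulo $C$, then $C(\vec y,\vec z)$ has transcendence degree at least $m+1$ over $C$.
\end{thm}

Fix $(G,\lambda)$. Let $I$ be the ordered set of rationals, and choose $\pi:I\to G$ with every fibre dense. A back-and-forth argument shows that $\pi$ is unique up to an automorphism of $I$. For $i<j$ in $I$, let
$$\kappa(i,j)=\begin{cases}1&\text{if }\pi(i)=\pi(j),\\2&\text{if $\pi(i)$ and $\pi(j)$ are adjacent},\\3&\text{otherwise.}\end{cases}$$
Let $r_j=\rho(\lambda(\pi(j)))$. Take variables $t_j$ for $j\in I$, and set
$$U_j=\{t_j,\ r_jt_j\}\cup\{t_i^{\kappa(i,j)}t_j:i<j\}.$$

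We order the real formal power series in finitely many of the $t_j$ recursively. Expand a nonzero series in powers of its variable of greatest index, and give it the sign of the first nonzero coefficient. Thus each $t_j$ is a positive infinitesimal, and $t_j<t_i^N$ for all $N$ when $i<j$. Our \emph{generators} are the $r_j$, the $t_j$, and the series $\exp(w)$ for $w\in U_j$. Let $F$ be the real closure of the ordered field they generate.

For finite $J\subseteq I$, let $U_j^J$ consist of the members of $U_j$ whose variables have indices in $J$. Let $F_J\subseteq F$ be the real closure of the field generated by all the $r_i$, together with $t_j$ and $\exp(w)$ for $j\in J$ and $w\in U_j^J$. Then $F=\bigcup_JF_J$. If $j=\max J$ and $C=F_{J-\{j\}}$, the generators added in passing from $C$ to $F_J$ are power series in $t_j$ over $C$. The field of Puiseux series in $t_j$ over $C$ is real closed, so we may regard $F_J$ as an ordered subfield of it.

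By induction on $|J|$, every nonzero $x\in F$ has the form
$$x=(1+\ep)\,a\prod_i t_i^{q_i},$$
where $\ep$ is infinitesimal, $a\in F_\emptyset$ is a nonzero real number, and the $q_i$ are rational and almost all zero. We call $a\prod_it_i^{q_i}$ the \emph{leading term} of $x$. If $x$ is infinitesimal, its \emph{level} is the greatest $i$ with $q_i\neq0$, and this $q_i$ is positive. Call a nonzero infinitesimal $u\in F$ \emph{exponential} if some $c\in F$ satisfies
\begin{equation}
\label{eq:exp}
\Bigl|\,c-\sum_{n\leq N}\frac{u^n}{n!}\Bigr|\leq|u|^N\qquad\text{for all }N\geq1.
\end{equation}
Every member of $U_j$ is exponential and has level $j$.

\begin{lemma}
\label{lemma:exp}
\begin{enumerate}
\item If $j=\max J$, then $t_j$ and the $\exp(w)$ with $w\in U_j^J$ are algebraically independent over $F_{J-\{j\}}$.
\item The leading term of an exponential element of level $j$ is either $at_j$ with $a\in\Q+\Q r_j$, or $at_i^{\kappa(i,j)}t_j$ with $a\in\Q$ and $i<j$.
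\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\max J$, let $C=F_{J-\{j\}}$, and list $U_j^J$ as $w_1,\ldots,w_m$. We apply Theorem \ref{thm:ax} to the Puiseux series over $C$, with $\partial=d/dt_j$. The $w_l$ lie in $Ct_j$, and they are $\Q$-linearly independent modulo $C$ because $r_j$ is irrational. So $C(t_j,\exp w_1,\ldots,\exp w_m)$ has transcendence degree exactly $m+1$ over $C$. This proves (1), and it shows that $F_J$ also has transcendence degree $m+1$ over $C$.

For (2), let $u$ have level $j$, let $c$ satisfy \eqref{eq:exp}, and choose $J$ with $j\in J$ and $u,c\in F_J$. Suppose first that $j'=\max J$ exceeds $j$. As Puiseux series in $t_{j'}$, the element $u$ has order $0$ and $c$ has nonnegative order. On series of nonnegative order, taking the constant coefficient is a ring homomorphism into $F_{J-\{j'\}}$ that preserves $\leq$. It therefore preserves \eqref{eq:exp}, and it does not change the leading term of $u$. Repeating this step, we may assume that $j=\max J$.

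Now $u$ has positive order in $t_j$, so \eqref{eq:exp} says that $c=\exp(u)$ as Puiseux series. If $u,w_1,\ldots,w_m$ were $\Q$-linearly independent modulo $C$, Theorem \ref{thm:ax} would give $F_J$ transcendence degree at least $m+2$ over $C$. Hence $u$ differs from a rational combination of the $w_l$ by an element of $C$. That element is $0$, since $u$ and the $w_l$ all have positive order. So $u$ lies in the $\Q$-span of $U_j$, and (2) follows.
\end{proof}

\begin{lemma}
\label{lemma:spec}
$\Spec(F)=L(G,\lambda)$.
\end{lemma}

\begin{proof}
Suppose that the degree of $X$ lies in $L(G,\lambda)$. Then $X'$ computes a map with dense fibres from $I$ onto its copy of $G$. By uniqueness, we may take this map to be $\pi$. Enumerate the generators of $F$. Any finite list of them involves a finite $J\subseteq I$. Using $X'$, we find the values of $\kappa$ on $J$, find $X$-indices for the labels of the $\pi(j)$ with $j\in J$, and decide which of these labels are equal.

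From these finite data, $X$ computes the sign of any rational polynomial in the generators belonging to $J$. The distinct generators are algebraically independent, by Lemmas \ref{lemma:cantor} and \ref{lemma:exp}(1), so we can decide whether the value is $0$. If it is not, expand it in powers of $t_j$, where $j=\max J$. The coefficients are rational polynomials in the $r_i$ and the generators of smaller index, and they can be computed one at a time. We find the first nonzero coefficient and repeat. In the end we reach a nonzero polynomial in the $r_i$, whose sign is found by approximation. Thus $X'$ supplies $X$-indices for the types of the generators, and $X$ presents $F$ by Theorem \ref{thm:criterion}.

Conversely, suppose that we have an $X$-computable copy of $F$. Being a nonzero infinitesimal and satisfying \eqref{eq:exp} are $\Pi^0_1(X)$ conditions, so $X'$ enumerates the exponential elements. It also compares their levels, since the level of $u$ is at most that of $u'$ if and only if $|u'|^N<|u|$ for some $N$. So $X'$ lists the levels without repetition and computes their order.

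We claim that for $i<j$ and $k\in\{1,2,3\}$, we have $\kappa(i,j)=k$ if and only if there are exponential elements $u,u'$ of level $j$ and $w$ of level $i$ such that
\begin{equation}
\label{eq:colour}
|w|^{2k+1}<(u/u')^2<|w|^{2k-1}.
\end{equation}
If $\kappa(i,j)=k$, take $u=t_i^kt_j$, $u'=t_j$ and $w=t_i$. For the converse, Lemma \ref{lemma:exp}(2) shows that $t_i$ has exponent $1$ in the leading term of $w$. So \eqref{eq:colour} makes $u/u'$ an infinitesimal of level $i$, in whose leading term the exponent of $t_i$ lies in $[k-\frac12,k+\frac12]$. By Lemma \ref{lemma:exp}(2) again, $t_i$ has exponent $0$ or $\kappa(i,j)$ in the leading term of each of $u$ and $u'$. The only possible positive difference is $\kappa(i,j)$, so $\kappa(i,j)=k$. This proves the claim, and so $X'$ computes $\kappa$ by a search.

To recover the label at level $j$, use $X'$ and Lemma \ref{lemma:cantor} to search for exponential $u,u'$ of level $j$ such that $u/u'$ is finite and $\st(u/u')\in V$. The pair $r_jt_j,\ t_j$ qualifies. For any qualifying pair, Lemma \ref{lemma:exp}(2) gives $\st(u/u')\in\Q(r_j)$, and $\Q(r_j)\cap V=\{r_j\}$. So Lemma \ref{lemma:cantor} yields an $X$-index for $\rho^{-1}(r_j)=\lambda(\pi(j))$.

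Finally, identify the levels related by $\kappa=1$, keep the first level listed in each class, and join those related by $\kappa=2$. This gives the required $X'$-computable copy of $G$ with indices for its labels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Lemma \ref{lemma:spec} realizes every $L(G,\lambda)$. Conversely, let $E$ be a countable real closed field. Take the nonempty finite tuples from $E$ as vertices, each labelled by its type. Join each $1$-tuple $(a)$ to all longer tuples in which $a$ occurs. Join two tuples of length at least $2$ if one is a proper initial segment of the other.

A presentation of $E$ yields a copy of this graph with indices for the labels. Suppose that $X'$ computes such a copy, with $X$-indices. It reads the length of each tuple from its label, and so it can list the $1$-tuples. It then finds vertices $\vec b_0,\vec b_1,\ldots$ of increasing lengths at least $2$, with $\vec b_n$ adjacent to $\vec b_{n+1}$ and to the $n$-th $1$-tuple. The union of these tuples enumerates $E$, and their labels give indices for the types of its initial segments. By Theorem \ref{thm:criterion}, $X$ presents $E$.
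\end{proof}

\begin{cor}
\label{cor:jump}
For every nontrivial countable structure $\A$ in a computable language, there is a real closed field whose spectrum is $\{\bfd:\bfd'\in\Spec(\A)\}$.
\end{cor}

\begin{proof}
By \cite{HKSS02}, some graph has the same spectrum as $\A$. Give all of its vertices the label $\emptyset$, and apply Theorem \ref{thm:all}.
\end{proof}

\section{Further Results and Questions}

We can now settle the conjecture of \cite[Section 7]{MO19} about non-low$_n$ degrees. The low$_0$ degree is understood to be $\bfz$ alone.

\begin{cor}
\label{cor:nonlow}
The set $\{\bfd:\bfd^{(n)}>\bfz^{(n)}\}$ is the spectrum of a real closed field if and only if $n\geq1$. For no $n$ is it the spectrum of an archimedean real closed field. In particular, real closed fields do not realize all spectra.
\end{cor}

\begin{proof}
Theorem \ref{thm:pair} excludes $n=0$, and the nonzero degrees do form a spectrum \cite{S98,W98}. Now let $n\geq1$. Relativized to $\emptyset^{(n)}$, the Slaman--Wehner theorem gives a structure that is presented by a set $Y\geq_T\emptyset^{(n)}$ if and only if $Y>_T\emptyset^{(n)}$. Apply Corollary \ref{cor:jump} to it $n$ times. The statement about archimedean fields follows from Theorem \ref{thm:meager}, because only countably many sets are low$_n$.
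\end{proof}

For $n\geq3$, the existence assertion can also be obtained by combining \cite{O14} with a relativization of the linear orders of \cite{FHKKM12}.

The proof of Theorem \ref{thm:main} relativizes. For $\bfc\leq\bfd$, some real closed field of $\bfc$-computable real numbers has a spectrum containing $\bfd$ and omitting $\bfc$ if and only if $\bfd$ is not tame relative to $\bfc$. This gives the full range of \cite[Corollary 5.5]{MO19}, where $\bfd$ is assumed to be strictly above $\bfc$ and c.e.\ in it.

Propositions \ref{prop:examples} and \ref{prop:nongeneric} rule out the two most obvious ways of describing the tame degrees in classical terms. We do not know whether they can be defined by some other familiar condition, or whether a minimal degree can be tame. We also leave open whether Theorem \ref{thm:meager} holds with positive measure in place of nonmeagerness.

\end{document}
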